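\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\CIc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\maA}{\mathcal A}
\newcommand{\Kond}[2]{\mathcal{K}^{#1}_{#2}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[Lipschitz weights]{Lipschitz weights and regularity for
polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
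We give a short proof of the theorem of Ammann, Ionescu, and Nistor
that the Dirichlet problem for a strongly elliptic system on a
polyhedral domain has full regularity in the weighted Sobolev spaces
$\Kond{m}{a}$. The classical difference quotient argument along a flat
boundary uses only one derivative of its cut-off function. We apply it
once for each face and each order of differentiation, taking as
cut-off the distance to the other faces times a power of the distance
to the edges. This gives the weighted estimate directly, without
desingularization, smoothing of the weight, dyadic or Whitney
coverings, or rescaling. No elliptic regularity theorem is assumed,
and the proof is the same in every dimension.
\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

We consider the Dirichlet problem
\begin{equation}\label{eq.BVP}
    Pu = f \ \text{ in } \Omega, \qquad u = 0 \ \text{ on } \pa\Omega,
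\end{equation}
for a second order, strongly elliptic system $P$ on a bounded domain
$\Omega \subset \RR^n$. When $\pa\Omega$ is smooth, an $H^1$ solution
has two more square integrable derivatives than $f$. On a polyhedron
this fails, because the derivatives of $u$ may blow up along the
edges. The remedy, which goes back to Kondratiev \cite{Kondratiev} in
the case of conical points, is to multiply each derivative by the
distance $\vartheta$ to the edges. One is thus led to the spaces
\begin{equation}\label{eq.def.K}
    \Kond{m}{a}(\Omega) := \{u,\ \vartheta^{|\alpha|-a}\pa^\alpha u
    \in L^2(\Omega),\ |\alpha| \le m\},
    \quad m \in \NN\cup\{0\},\ a \in \RR.
\end{equation}
Our purpose is to give a simple proof of the following result. For
$n = 3$ it is the main theorem of Ammann, Ionescu, and Nistor
\cite[Theorem 0.1]{AIN}. The definitions, including that of
$\Kond{-1}{a}(\Omega)$, are recalled in Section~\ref{sec.PD}.

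\begin{theorem}\label{thm.main}
Let $\Omega \subset \RR^n$ be a polyhedral domain and let $P$ be a
second order, strongly elliptic operator or system with coefficients
in $\CI(\overline{\Omega})$. Fix $a \in \RR$ and
$m \in \NN\cup\{0\}$. Suppose that $u \in \Kond{1}{a+1}(\Omega)$
vanishes on $\pa\Omega$ and that $Pu \in \Kond{m-1}{a-1}(\Omega)$.
Then $u \in \Kond{m+1}{a+1}(\Omega)$ and
\begin{equation*}
    \|u\|_{\Kond{m+1}{a+1}(\Omega)} \le
    C\big(\|Pu\|_{\Kond{m-1}{a-1}(\Omega)}
    + \|u\|_{\Kond{0}{a+1}(\Omega)}\big),
\end{equation*}
where $C$ depends only on $\Omega$, $P$, $a$, and $m$.
\end{theorem}

Several proofs are known. In \cite{AIN}, the polyhedron is
desingularized and its metric is changed conformally, so that the
theorem becomes a statement about Lie manifolds. B\u{a}cu\c{t}\u{a},
Mazzucato, Nistor, and Zikatanov \cite{BMNZ} carried out this
construction in all dimensions; see also \cite{AGN}. Ammann and Nistor
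\cite{AN} gave a more elementary proof for $n = 3$, and theirs is the
work closest to the present one. They construct a smooth substitute
for $\vartheta$ and a partition of unity subordinate to balls of
radius proportional to $\vartheta$, and they dilate these balls to a
fixed size. Estimates of the same kind are obtained from dyadic
partitions near the edges and vertices by Maz'ya and Rossmann
\cite{MR} and by Costabel, Dauge, and Nicaise \cite{CDN}. For the
fractional Laplacian, Faustmann, Marcati, Melenk, and Schwab
\cite{FMMS} use difference quotients on balls, half-balls, and wedges,
together with coverings by such sets.

The known proofs of Theorem~\ref{thm.main} have a common core. One
starts from the classical regularity theorems in a ball and in a
half-ball. One then covers $\Omega$, with bounded overlap, by
infinitely many sets of these two types, rescales them, checks that
the constants for the rescaled operators are uniform, and sums the
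local estimates with weights.

We show that these last four steps are unnecessary, because the
textbook proof of the half-ball theorem already gives the weighted
estimate. If one keeps track of the cut-off function $w$ in that
proof, one finds
\begin{equation}\label{eq.intro}
    \|w\nabla^{k+1}u\|_{L^2} \le C\sum_{l \le k-1}\|w\nabla^l Pu\|_{L^2}
    + C\sum_{l \le k}\|(w + |\nabla w|)\nabla^l u\|_{L^2},
\end{equation}
with $C$ \emph{independent of $w$}. The function $w \ge 0$ only has to
be Lipschitz, and its support may be large, as long as it meets
$\pa\Omega$ in a single open face $D_j$. Up to a truncation, we may
therefore take
\begin{equation*}
    w = \vartheta^{k-a-1} d_j, \qquad
    d_j(x) := \dist(x, \pa\Omega \smallsetminus D_j).
\end{equation*}
Since $\sum_j d_j$ is comparable to $\vartheta$, adding the
inequalities \eqref{eq.intro} over the finitely many faces takes us
from $\Kond{k}{a+1}$ to $\Kond{k+1}{a+1}$. Vertices and edges are
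never distinguished.

The tools are classical. The difference quotient method is Nirenberg's
\cite{Nirenberg}; see also \cite[Section 6.3]{Evans}. The energy
inequality is Caccioppoli's, and its use with truncated Lipschitz
weights is familiar from Agmon's work on decay of solutions
\cite{Agmon}. Powers of the distance to the boundary have long served
as weights in interior estimates \cite{DN}. Our contribution is the
choice of the weights $\vartheta^{k-a-1}d_j$, one for each face, and
the observation that they make the covering argument superfluous.

The paper is organized as follows. Section~\ref{sec.PD} contains the
definitions and one geometric lemma. In Section~\ref{sec.face} we
prove \eqref{eq.intro} in full, starting from G{\aa}rding's
inequality; this section takes the place of the classical theorems
that the earlier proofs quote. In Section~\ref{sec.proof} we insert
the weights and obtain Theorem~\ref{thm.main}. The other results of
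\cite{AIN}, on traces and on general Lie manifolds, are neither used
nor reproved here.

\section{Polyhedral domains and weighted Sobolev spaces}\label{sec.PD}

In this section we fix the setting and compare $\vartheta$ with the
functions $d_j$.

\subsection{Polyhedral domains}
We shall use only the following properties of a polyhedron.

\begin{definition}\label{def.poly}
A bounded open set $\Omega \subset \RR^n$, $n \ge 2$, is called a
\emph{polyhedral domain} if its boundary is given as a disjoint union
\begin{equation*}
    \pa\Omega = E \cup D_1 \cup \ldots \cup D_N, \qquad N \ge 1,
\end{equation*}
where $E$ is closed and non-empty, each \emph{face} $D_j$ is a
relatively open subset of an affine hyperplane $\Pi_j$, and
$\overline{D}_j \smallsetminus D_j \subset E$.
\end{definition}

The polyhedral domains of \cite{AIN} are of this form, with $E$ the
union of the closed edges. (That distinct open faces are disjoint is
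understood in \cite{AIN} and stated in \cite[Section 2.1]{AN}.) We do
not assume that $\Omega$ is convex or Lipschitz. The sets
$Z_j := \pa\Omega \smallsetminus D_j
= E \cup \bigcup_{i \ne j}\overline{D}_i$ are closed, and we put
\begin{equation*}
    \vartheta(x) := \dist(x, E), \qquad d_j(x) := \dist(x, Z_j).
\end{equation*}
These functions are $1$-Lipschitz on $\RR^n$. On $\Omega$ they are
bounded and $0 < d_j \le \vartheta$.

\begin{lemma}\label{lemma.geom}
Let $\Omega$ be a polyhedral domain.
\begin{enumerate}[\rm (i)]
\item There is $\kappa > 0$ such that
$\max_j d_j \ge \kappa\vartheta$ on $\Omega$.
\item If $x \in \Omega$ and $y$ is a vector parallel to $\Pi_j$ with
$|y| < d_j(x)$, then the segment $[x, x+y]$ is contained in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a convex set disjoint from $E$. Then
$K \cap D_j = K \cap \overline{D}_j$ is open and closed in the
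connected set $K \cap \Pi_j$, so
\begin{equation}\label{eq.convex}
    K \cap D_j \ne \emptyset \quad \Longrightarrow \quad
    K \cap \Pi_j \subset D_j.
\end{equation}

(i) For $\kappa \in (0,1)$ small enough, the following holds for all
$x \in \Omega$ and all $i, j$: if the open ball
$B(x, \kappa\vartheta(x))$ meets both $\Pi_i$ and $\Pi_j$, then
$B(x, \vartheta(x))$ meets $\Pi_i \cap \Pi_j$. Indeed, for disjoint
hyperplanes the condition is vacuous once
$2\kappa\sup_\Omega\vartheta$ is less than their distance. For
intersecting hyperplanes it follows from
\begin{equation*}
    \dist(x, \Pi_i \cap \Pi_j) \le
    C\big(\dist(x, \Pi_i) + \dist(x, \Pi_j)\big),
\end{equation*}
which holds because, with the origin in $\Pi_i \cap \Pi_j$, both sides
are norms on $\RR^n/(\Pi_i \cap \Pi_j)$.

Suppose now that $B(x, \kappa\vartheta(x))$ meets $D_i$ and $D_j$.
Then $K = B(x, \vartheta(x))$ contains a point of $\Pi_i \cap \Pi_j$.
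By \eqref{eq.convex} this point lies in $D_i \cap D_j$, and so
$i = j$. Thus $B(x, \kappa\vartheta(x))$ meets at most one face. As it
also misses $E$, it misses some $Z_j$.

(ii) The segment misses $Z_j$. If it met $D_j$, it would lie in
$\Pi_j$, and hence in $D_j$ by \eqref{eq.convex}, contradicting
$x \in \Omega$. It therefore misses $\pa\Omega$.
\end{proof}

\subsection{Weighted Sobolev spaces}
Our functions take values in $\CC^q$, $q \ge 1$. We write
$\|\cdot\|$ and $(\cdot\,,\cdot)$ for the norm and the inner product
of $L^2(\Omega)$, and we set
\begin{equation*}
    J^k u := (u, \nabla u, \ldots, \nabla^k u), \qquad J := J^1.
\end{equation*}
The space \eqref{eq.def.K} has the norm
$\|u\|_{\Kond{m}{a}}^2 := \sum_{l \le m}
\|\vartheta^{l-a}\nabla^l u\|^2$. Since $\vartheta$ is bounded,
\begin{equation}\label{eq.jet}
    \|\vartheta^{m-a}J^m u\| \le C\|u\|_{\Kond{m}{a}}.
\end{equation}
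As in \cite[Section 3.1]{AN}, $\Kond{-1}{a}(\Omega)$ is the dual of
the closure of $\CIc(\Omega)$ in $\Kond{1}{-a}(\Omega)$. Then
$\|f\|_{\Kond{k}{a}} \le \|f\|_{\Kond{m}{a}}$ for $-1 \le k \le m$.

The condition that $u \in \Kond{1}{a+1}(\Omega)$ \emph{vanish on
$\pa\Omega$} will be used in the form
\begin{equation}\label{eq.BC}
    \chi u \in H^1_0(\Omega) \quad \text{for every }
    \chi \in \CI(\RR^n) \text{ that vanishes near } E,
\end{equation}
where $H^1_0(\Omega)$ is the closure of $\CIc(\Omega)$ in
$H^1(\Omega)$. The domains of \cite{AIN} are half-balls near each
point of a face, so for them \eqref{eq.BC} is the usual reformulation
of the vanishing of the trace on every face
\cite[Section 5.5]{Evans}.

\subsection{Strongly elliptic systems}
We write our operator as
\begin{equation*}
    Pu = -\sum_{i,l}\pa_i(A_{il}\pa_l u) + \sum_l A_l\pa_l u + A_0u.
\end{equation*}
The coefficients are complex $q \times q$ matrices, all of whose
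derivatives extend continuously to $\overline{\Omega}$. \emph{Strong
ellipticity} means that, for some $c_0 > 0$,
\begin{equation}\label{eq.LH}
    \re \sum_{i,l}\xi_i\xi_l\langle A_{il}(x)\eta, \eta\rangle
    \ge c_0|\xi|^2|\eta|^2, \qquad
    x \in \overline{\Omega},\ \xi \in \RR^n,\ \eta \in \CC^q.
\end{equation}
We collect the coefficients in one matrix $\maA$, so that the
sesquilinear form of $P$ is
\begin{equation*}
    Q(v, \phi) := \sum_{i,l}(A_{il}\pa_l v, \pa_i\phi)
    + \sum_l (A_l\pa_l v, \phi) + (A_0v, \phi) = (\maA Jv, J\phi).
\end{equation*}
G{\aa}rding's inequality \cite{Garding} states that there are
$c, C > 0$ such that
\begin{equation}\label{eq.Garding}
    c\|Jz\|^2 \le \re Q(z, z) + C\|z\|^2, \qquad z \in H^1_0(\Omega).
\end{equation}
It holds on every bounded open set, whatever its boundary. Its short
proof is recalled in Remark~\ref{rem.Garding}.

\section{Estimates along one face}\label{sec.face}

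We now carry out Nirenberg's argument \cite{Nirenberg}, recording how
the estimates depend on the cut-off function.
\smallskip

{\bf Conventions.}\ {\em A \emph{weight} is a Lipschitz function
$w : \overline{\Omega} \to [0, \infty)$, and $\hw := w + |\nabla w|$.
The positive constants $c$ and $C$ may change from line to line. They
depend only on $\Omega$, $P$, $a$, and the order of differentiation.
In particular, they never depend on the weight.}

\subsection{The energy inequality}
We begin with Caccioppoli's inequality.

\begin{lemma}\label{lemma.energy}
For every weight $w$ and every $z \in H^1_0(\Omega)$,
\begin{equation}\label{eq.energy}
    c\|wJz\|^2 \le \re Q(z, w^2z) + C\|\hw z\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Both $wz$ and $w^2z$ belong to $H^1_0(\Omega)$. With $X := wJz$ and
$Y := (0, \nabla w \otimes z)$, the product rule reads
\begin{equation}\label{eq.product}
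    J(wz) = X + Y, \qquad J(w^2z) = w(X + 2Y).
\end{equation}
Hence $Q(wz, wz) - Q(z, w^2z) = (\maA Y, X + Y) - (\maA X, Y)$, and
\eqref{eq.Garding}, applied to $wz$, gives
\begin{equation*}
    c\|X + Y\|^2 \le \re Q(z, w^2z)
    + C\big(\|X\|\,\|Y\| + \|Y\|^2 + \|wz\|^2\big).
\end{equation*}
Now use $\|X+Y\|^2 \ge \frac12\|X\|^2 - \|Y\|^2$, absorb the factor
$\|X\|$ on the right by Young's inequality, and note that $|Y|$ and
$|wz|$ are at most $\hw|z|$.
\end{proof}

\begin{remark}\label{rem.Garding}
For completeness, here is the standard proof of \eqref{eq.Garding}.
Plancherel's theorem and \eqref{eq.LH} give
$\re\sum(A_{il}(x_0)\pa_l z, \pa_i z) \ge c_0\|\nabla z\|^2$ for
$z \in H^1_0(\Omega)$ and any fixed $x_0 \in \overline{\Omega}$. By
uniform continuity of the $A_{il}$, \eqref{eq.Garding} follows for $z$
supported in a small enough ball. The proof above then gives
\eqref{eq.energy} for all $z$, provided that $w$ is supported in such
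a ball. Adding over finitely many such weights with $\sum w_i^2 = 1$
gives \eqref{eq.Garding}.
\end{remark}

\subsection{Tangential derivatives}
For the rest of this section we fix a face $D_j$.

\begin{lemma}\label{lemma.tang}
Let $v \in H^1_0(\Omega)$ vanish near $Z_j$ and satisfy
$Pv \in L^2(\Omega)$. Let $\tau$ be a unit vector parallel to $\Pi_j$.
Then $\pa_\tau v \in H^1_0(\Omega)$ and, for every weight $w$,
\begin{equation*}
    \|wJ\pa_\tau v\| \le C\big(\|wPv\| + \|\hw Jv\|\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $g := Pv$. We extend all functions on $\Omega$ by zero and write
$v^h(x) := v(x + h\tau)$ and $\delta_h v := (v^h - v)/h$. Take $h > 0$
so small that $v = 0$ on $\{d_j < 3h\}$.

A function in $H^1_0(\Omega)$ that vanishes on $\{d_j < 2h\}$ is a
limit of test functions supported in $\Omega \cap \{d_j > h\}$. By
Lemma~\ref{lemma.geom}(ii), its translates by $\pm h\tau$ are again in
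$H^1_0(\Omega)$. Consequently $z := \delta_h v$ and $\phi := w^2z$
belong to $H^1_0(\Omega)$. They vanish on $\{d_j < 2h\}$, so
$\delta_{-h}\phi \in H^1_0(\Omega)$ as well, and therefore
$Q(v, \delta_{-h}\phi) = (g, \delta_{-h}\phi)$. On the left we move
the difference quotient onto $\maA Jv$. On the right we use
$\delta_{-h}\phi = \int_0^1(\pa_\tau\phi)^{-th}\,dt$. This gives
\begin{equation*}
    Q(z, \phi) = -(g_h, \pa_\tau\phi)
    - \big((\delta_h\maA)(Jv)^h, J\phi\big),
    \qquad g_h := \int_0^1 g^{th}\,dt.
\end{equation*}
On $\Omega \cap \{d_j \ge 2h\}$ we have $|\delta_h\maA| \le C$, again
by Lemma~\ref{lemma.geom}(ii). Moreover,
$|J\phi| \le w(w|Jz| + 2\hw|z|)$ by \eqref{eq.product}. Thus
\begin{equation*}
    |Q(z, w^2z)| \le C\big(\|wg_h\| + \|w(Jv)^h\|\big)
    \big(\|wJz\| + \|\hw z\|\big),
\end{equation*}
and Lemma~\ref{lemma.energy} and Young's inequality yield
\begin{equation}\label{eq.dq}
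    \|wJ\delta_h v\| \le
    C\big(\|wg_h\| + \|w(Jv)^h\| + \|\hw\,\delta_h v\|\big).
\end{equation}
As $h \to 0$, we have $g_h \to g$, $(Jv)^h \to Jv$, and
$\delta_h v \to \pa_\tau v$ in $L^2(\RR^n)$. The case $w = 1$ of
\eqref{eq.dq} shows that $\delta_h v$ is bounded in $H^1_0(\Omega)$.
Hence $\pa_\tau v \in H^1_0(\Omega)$ and $\delta_h v \to \pa_\tau v$
weakly in that space. For general $w$, the estimate follows from
\eqref{eq.dq} by weak lower semicontinuity of the norm.
\end{proof}

\subsection{Higher derivatives}
As usual, the remaining derivatives are read off from the equation.

\begin{proposition}\label{prop.face}
Let $k \ge 1$. Let $v \in H^k(\Omega) \cap H^1_0(\Omega)$ vanish near
$Z_j$ and satisfy $Pv \in H^{k-1}(\Omega)$. Then
$v \in H^{k+1}(\Omega)$ and, for every weight $w$,
\begin{equation}\label{eq.face}
    \|w\nabla^{k+1}v\| \le
    C\big(\|wJ^{k-1}Pv\| + \|\hw J^k v\|\big).
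\end{equation}
\end{proposition}

\begin{proof}
Choose orthonormal coordinates in which $\Pi_j = \{x_n = 0\}$. Let
$|\gamma| = k+1$. We show by induction on $\gamma_n$ that
$\pa^\gamma v \in L^2(\Omega)$ and that $\|w\pa^\gamma v\|$ is bounded
by the right-hand side of \eqref{eq.face}.

If $|\beta| \le k-1$, then $[P, \pa^\beta]$ has order at most $k$, so
\begin{equation*}
    |P\pa^\beta v| \le |J^{k-1}Pv| + C|J^k v| \in L^2(\Omega).
\end{equation*}
Lemma~\ref{lemma.tang} therefore applies successively to all
$\pa^\beta v$ with $\beta_n = 0$ and $|\beta| = 0, \ldots, k-1$, each
application showing that the next such derivatives lie in
$H^1_0(\Omega)$. The case $|\beta| = k-1$ proves our claim for
$\gamma_n \le 1$.

Let $\gamma_n \ge 2$ and write $\pa^\gamma = \pa^\beta\pa_n^2$, where
$|\beta| = k-1$. By Leibniz's rule, the distribution
$A_{nn}\pa^\gamma v + \pa^\beta Pv$ is a linear combination, with
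coefficients in $\CI(\overline{\Omega})$, of the components of $J^kv$
and of derivatives $\pa^\mu v$ with $|\mu| = k+1$ and
$\mu_n < \gamma_n$. By \eqref{eq.LH}, $A_{nn}$ is invertible and
$|A_{nn}^{-1}| \le c_0^{-1}$. Solving for $\pa^\gamma v$ completes the
induction.
\end{proof}

\section{The regularity theorem}\label{sec.proof}

It remains to choose the weights. Let $d$ be one of the functions
$\vartheta, d_1, \ldots, d_N$. For $0 \le k \le m$ and $\ep > 0$, put
\begin{equation}\label{eq.weight}
    w := \vartheta^{k-a-1}\max(d - \ep, 0),
\end{equation}
with $w = 0$ on $E$. Since $d \le \vartheta$, the first factor may be
replaced by $\max(\vartheta, \ep)^{k-a-1}$, so $w$ is Lipschitz on
$\overline{\Omega}$. Since $|\nabla d|, |\nabla\vartheta| \le 1$ and
$\vartheta$ is bounded, we have on $\Omega$
\begin{equation}\label{eq.w}
    w \le \vartheta^{k-a}, \qquad \hw \le C\vartheta^{k-a-1}, \qquad
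    w \nearrow \vartheta^{k-a-1}d \quad \text{as } \ep \searrow 0,
\end{equation}
with $C$ independent of $\ep$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $f := Pu$. Given $d$ and $\ep$, choose $\chi \in \CI(\RR^n)$ equal
to $0$ on $\{d < \ep/4\}$ and to $1$ on $\{d > \ep/2\}$. Then
$v := \chi u \in H^1_0(\Omega)$ by \eqref{eq.BC}. As $v = u$ near the
support of $w$, the function $\chi$ will not appear in any estimate.
\smallskip

\emph{First derivatives.} Take $k = 0$ and $d = \vartheta$. The
function $w^2v$ is a limit in $H^1$, and hence in $\Kond{1}{1-a}$, of
test functions supported in $\Omega \cap \{\vartheta > \ep/2\}$, where
$Pv = f$. Using \eqref{eq.w}, and in particular $\vartheta^a w \le 1$,
we get
\begin{equation*}
    |Q(v, w^2v)| \le \|f\|_{\Kond{-1}{a-1}}\|w^2u\|_{\Kond{1}{1-a}}
    \le C\|f\|_{\Kond{-1}{a-1}}
    \big(\|wJu\| + \|u\|_{\Kond{0}{a+1}}\big).
\end{equation*}
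Since $\|\hw u\| \le C\|u\|_{\Kond{0}{a+1}}$,
Lemma~\ref{lemma.energy} gives
$\|wJu\| \le C(\|f\|_{\Kond{-1}{a-1}} + \|u\|_{\Kond{0}{a+1}})$.
Letting $\ep \to 0$, we obtain by monotone convergence
\begin{equation}\label{eq.first}
    \|u\|_{\Kond{1}{a+1}} \le
    C\big(\|f\|_{\Kond{-1}{a-1}} + \|u\|_{\Kond{0}{a+1}}\big).
\end{equation}

\emph{Higher derivatives.} Let $1 \le k \le m$ and assume that
$u \in \Kond{k}{a+1}(\Omega)$. Take $d = d_j$. Then $v$ vanishes near
$Z_j$. Since $\vartheta \ge \ep/4$ on the support of $\chi$, we have
$v \in H^k(\Omega)$ and
$Pv = \chi f + [P, \chi]u \in H^{k-1}(\Omega)$. By
Proposition~\ref{prop.face}, $u$ is of class $H^{k+1}$ on
$\Omega \cap \{d_j > \ep/2\}$, and by \eqref{eq.face}, \eqref{eq.w},
and \eqref{eq.jet},
\begin{align*}
    \|w\nabla^{k+1}u\| &\le C\big(\|\vartheta^{k-a}J^{k-1}f\|
    + \|\vartheta^{k-a-1}J^k u\|\big) \\
    &\le C\big(\|f\|_{\Kond{k-1}{a-1}} + \|u\|_{\Kond{k}{a+1}}\big).
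\end{align*}
Letting $\ep \to 0$, we see that $u \in H^{k+1}_{\mathrm{loc}}(\Omega)$
and that the same bound holds with $\vartheta^{k-a-1}d_j$ in place of
$w$. We add over the faces and use Lemma~\ref{lemma.geom}(i):
\begin{equation}\label{eq.step}
\begin{split}
    \|\vartheta^{k-a}\nabla^{k+1}u\|
    &\le \kappa^{-1}\sum_{j=1}^N
    \|\vartheta^{k-a-1}d_j\nabla^{k+1}u\| \\
    &\le C\big(\|f\|_{\Kond{k-1}{a-1}} + \|u\|_{\Kond{k}{a+1}}\big).
\end{split}
\end{equation}
Thus $u \in \Kond{k+1}{a+1}(\Omega)$. The theorem follows by combining
\eqref{eq.first} with \eqref{eq.step} for $k = 1, \ldots, m$.
\end{proof}

We end with two extensions that need no change in the argument.

\begin{remark}
The proof does not use the assumption
$\vartheta^{-a}\nabla u \in L^2(\Omega)$: it is enough that
$u \in \Kond{0}{a+1}(\Omega)$ satisfy \eqref{eq.BC}. Also, the factor
$\vartheta^{-a}$ may be replaced, in all the norms and in
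\eqref{eq.weight}, by any positive, locally Lipschitz function
$\omega$ on $\RR^n \smallsetminus E$ for which
$\vartheta|\nabla\omega|/\omega$ is bounded. The constants then depend
on this bound. Products of real powers of the distances to the
individual vertices and edges have this property, so each vertex and
each edge may be given its own exponent.
\end{remark}

\end{document}
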